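\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The two-state MIS process on random graphs]{Slow stabilisation of the two-state MIS process on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-state MIS process, a randomised best response dynamics whose absorbing states are the maximal independent sets of a graph. Giakkoupis and Ziccardi conjectured that on the binomial random graph $G(n,p)$ it stabilises from any initial state in polylogarithmically many rounds, for every $p$. We disprove this conjecture and determine the worst case. We show that $\exp(O((\log n)^{1/3}))$ rounds suffice for every $p$, and that $\exp(\Omega((\log n)^{1/3}))$ rounds may be needed when $p=\exp(-(\log n)^{1/3})$. Both bounds come from an analysis of sparse graphs. On every $k$-degenerate graph with $n$ vertices the process stabilises within $2^{O(\sqrt k)}\log n$ rounds, and we construct graphs which show that the order of this exponent is best possible.
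\end{abstract}
\maketitle

\section{Introduction}

In 1974 Dijkstra~\cite{Dij} asked whether a network of processors, each seeing only its neighbours, can reach a legitimate configuration from an arbitrary one. Systems with this property are called \emph{self-stabilising}. One of the basic tasks for a network is to select a maximal independent set (MIS). Luby~\cite{Luby} and Alon, Babai and Itai~\cite{ABI} showed that, after a proper initialisation, this can be done in $O(\log n)$ parallel rounds. Much later, Afek et al.~\cite{Afek} found that cells solve the same problem during the development of the nervous system of the fly. This drew attention to rules which need very little memory or communication.

Maximal independent sets also arise in the theory of games on networks. In the \emph{best-shot public goods game} each agent decides whether to provide a good which all its neighbours can use. Providing it is a best response exactly when no neighbour does so. Hence, the pure Nash equilibria are the maximal independent sets; see~\cite{BK,GGJVY}. If all agents switch to their best responses simultaneously, they may oscillate for ever. The simplest remedy is to let each dissatisfied agent switch with probability $1/2$.

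The resulting dynamics is the \emph{two-state MIS process} of Giakkoupis and Ziccardi~\cite{GZ}. They proved that on $G(n,p)$ it stabilises from any initial state in polylogarithmic time if $p\le n^{-1/2}\,\mathrm{polylog}\,n$ or $p\ge 1/\mathrm{polylog}\,n$. They covered all values of $p$ with a modified process which uses 18 states. They conjectured that the two-state process itself is fast on $G(n,p)$ for all $p$ and, more boldly, that it is fast on every graph. Brinker, Emek and Louidor~\cite{BEL} recently refuted the second conjecture. Their example is assembled from cliques of polynomial order, so it does not bear on the conjecture for random graphs.

In this paper, we show that the conjecture for random graphs is false as well, and we find the order of the exponent in the worst case. The obstruction does not lie in the bulk of $G(n,p)$. After polylogarithmically many rounds, the vertices which have not settled span a subgraph of polylogarithmic average degree. However, the initial state can isolate any prescribed graph that is small and sparse enough. So the question is how slow the process can be on a sparse graph. The proof of the arboricity bound in~\cite{GZ} gives $2^{O(k)}\log n$ rounds on $k$-degenerate graphs. We show that the correct exponent is of order $\sqrt k$.

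The square root has a simple explanation. Suppose that a vertex of degree $k$ is to remain unsettled for $2^D$ rounds. In a typical round it must then have about $D$ neighbours providing the good, since otherwise these would soon all stop at once. On the other hand, a neighbour can remain unsettled for so long only if, whenever it starts to provide, exponentially many of its own neighbours start with it. These keep it idle for the next $D$ or so rounds. Hence $k$ has to be of order at least $D^2$. Our upper bounds make this reasoning precise, and our construction shows that such a schedule can really be maintained.

The paper is organised as follows. Section~\ref{sec:def} defines the process and Section~\ref{sec:results} states our results. In Section~\ref{sec:upper} we prove the upper bounds. In Section~\ref{sec:slow} we construct a sparse graph on which the process is slow, and in Section~\ref{sec:embed} we isolate it inside $G(n,p)$. We close with some open questions.

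\section{The two-state process on a graph}\label{sec:def}

Let $G=(V,E)$ be a finite graph. We write $N(v)$ for the neighbourhood of $v$, and $N[U]$ for the set consisting of $U$ and all neighbours of its vertices. A \emph{state} colours each vertex black or white. A vertex is \emph{free} if it is white and has no black neighbour. It is \emph{active} if it is free, or if it is black and has a black neighbour. Thus, if black stands for providing the good, the active vertices are those which do not play a best response.

Let $\phi_t(v)$, for $t\ge1$ and $v\in V$, be independent \emph{coins}, each black or white with probability $1/2$. If $v$ is active at time $t$, then its colour at time $t+1$ is $\phi_{t+1}(v)$. Otherwise it keeps its colour.

Let $A_t$ be the set of active vertices at time $t$, and let $I_t$ be the set of black vertices with no black neighbour. The vertices of $N[I_t]$ never become active again. We call $V_t=V\setminus N[I_t]$ the set of \emph{unsettled} vertices. So the independent set $I_t$ increases with $t$, whereas $V_t$ decreases. Note that $A_t\subseteq V_t$. Furthermore, every vertex of $V_t\setminus A_t$ is white and has a black neighbour, and all its black neighbours are active.

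The \emph{stabilisation time} $T(G,\sigma)$ from the initial state $\sigma$ is the first $t$ for which $V_t=\varnothing$. From then on no colour changes, and the black vertices form a maximal independent set.

\section{Main results}\label{sec:results}

We say that $G(n,p)$ has a property \emph{asymptotically almost surely} (a.a.s.) if it has it with probability tending to $1$ as $n\to\infty$. As in~\cite{GZ}, the graph is sampled first, and the initial state is then arbitrary.

\begin{conjecture}[Giakkoupis and Ziccardi~\cite{GZ}]\label{conj}
For every $p=p(n)$, a.a.s.\ $G=G(n,p)$ is such that, for every state $\sigma$, we have $T(G,\sigma)\le(\log n)^{O(1)}$ with probability $1-o(1)$.
\end{conjecture}

Our first result shows that this fails in a wide range of densities.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ for which the following holds. Suppose that $p=n^{-o(1)}$ and $p\le(\log n)^{-9}$. Then a.a.s.\ $G=G(n,p)$ has a state $\sigma$ such that, with probability $1-o(1)$,
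\[
T(G,\sigma)\ge\exp\left(c\min\left\{\log(1/p),\ \sqrt{\frac{\log n}{\log(1/p)}}\right\}\right).
\]
\end{theorem}

This bound is largest when $\log(1/p)$ has order $(\log n)^{1/3}$. Our second result shows that no density is substantially worse.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that for every $p=p(n)\in(0,1]$, a.a.s.\ $G=G(n,p)$ has the following property. For every state $\sigma$, with probability at least $1-1/n$,
\[
T(G,\sigma)\le\min\left\{\exp\big(C(\log n)^{1/3}\big),\ Cp^{-1}\log^4n\right\}.
\]
\end{theorem}

The second term in the minimum comes from the same reasoning as the dense case of~\cite{GZ}; the first term is the new one. Let $T^*(G)$ be the maximum over $\sigma$ of the median of $T(G,\sigma)$. The two theorems immediately give the following.

\begin{corollary}
For $G=G(n,p)$ the following hold a.a.s.
\begin{enumerate}
\item If $\log\log n\ll\log(1/p)\ll\log n/(\log\log n)^2$, then $T^*(G)$ exceeds any fixed power of $\log n$. In particular, Conjecture~\ref{conj} is false.
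\item If $\exp(-(\log n)^{1/3})\le p\le(\log n)^{-9}$, then $T^*(G)=p^{-\Theta(1)}$.
\item If $\log(1/p)=\Theta((\log n)^{1/3})$, then $T^*(G)=\exp(\Theta((\log n)^{1/3}))$, and this is the largest order of the exponent over all $p$.
\end{enumerate}
\end{corollary}

\subsection{Sparse graphs}
A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours. Every subgraph of such a graph has average degree at most $2k$.

\begin{theorem}\label{thm:deg}
There are constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item If $G$ is $k$-degenerate with $n\ge2$ vertices and $k\geq 1$, then for every $\sigma$ we have $T(G,\sigma)\le2^{C\sqrt k}\log n$ with probability at least $1-1/n$.
\item For every sufficiently large $k$ there is a $k$-degenerate graph $H$ with at most $2^{\sqrt k}$ vertices, and a state $\sigma$, such that $T(H,\sigma)\ge2^{c\sqrt k}$ with probability at least $1-2^{-c\sqrt k}$.
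\end{enumerate}
\end{theorem}

\subsection{Notation and probabilistic tools}
Logarithms without a base are natural. We make no attempt to optimise constants.

\subsubsection*{Concentration}
If $X$ is binomial with mean $\mu$, then for $x>0$ and $0<\varepsilon<1$ the Chernoff bounds~\cite[Section~2.1]{JLR} give
\begin{equation}\label{eq:chernoff}
\P(X\ge x)\le(e\mu/x)^x,\qquad \P(X\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/2}.
\end{equation}
We also use the Dvoretzky--Kiefer--Wolfowitz inequality in the form proved by Massart~\cite{Mas}. If $\mu$ is the empirical law of $r$ independent samples from a law $\nu$ on $\mathbb R$, then
\begin{equation}\label{eq:dkw}
\P\Big(\sup_t|\mu((t,\infty))-\nu((t,\infty))|>\delta\Big)\le2e^{-2r\delta^2}.
\end{equation}

\subsubsection*{Runs}
The \emph{run} $R(v,t)$ is the largest $x\ge0$ such that $\phi_{t+1}(v),\dots,\phi_{t+x}(v)$ are all black. So $\P(R(v,t)\ge x)=2^{-x}$. If $v$ is active at time $t$, then it is black at times $t+1,\dots,t+R(v,t)$, whatever its neighbours do. The next lemma makes explicit the argument behind~\cite[Lemma~6]{GZ}.

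\begin{lemma}\label{lem:run}
Let $\rho\ge1$ and $y\in A_t$. Suppose that $R(y,t)\ge\rho$ and that $R(w,t)<\rho$ for every $w\in N(y)\cap A_t$. Then $y\in I_{t+\rho}$. Moreover, a neighbour $w$ of $y$ is black at a time $t'>t$ if and only if $w\in A_t$ and $t'\le t+R(w,t)$.
\end{lemma}

\begin{proof}
The neighbours of $y$ outside $A_t$ are white at time $t$, and hence at time $t+1$. At times $t+1,\dots,t+\rho$ the vertex $y$ is black. During this period its white neighbours are inactive and its black neighbours are active. So each $w\in N(y)\cap A_t$ follows its coins until the first white one, and then stays white. By time $t+\rho$ all neighbours of $y$ are white.
\end{proof}

\begin{corollary}[cf.~{\cite[Lemma~6]{GZ}}]\label{cor:run}
Let $d\ge1$ and $\rho=\lceil\log_22d\rceil$. Given the process up to time $t$, a vertex of $A_t$ with at most $d$ active neighbours lies in $I_{t+\rho}$ with probability at least $1/(8d)$.
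\end{corollary}

\begin{proof}
The hypothesis of Lemma~\ref{lem:run} holds with probability at least $2^{-\rho}(1-d2^{-\rho})\ge1/(8d)$.
\end{proof}

\section{Vertices of small degree and their role in stabilisation}\label{sec:upper}

Both upper bounds rest on the following lemma. One can settle a vertex by asking all its active neighbours to turn white at once. The lemma gains a factor of $L$ in the exponent of the resulting probability.

\begin{lemma}\label{lem:settle}
Let $L\ge1$ be an integer and condition on the process up to time $t$. Call a vertex \emph{heavy} if it has more than $2^L$ neighbours in $V_t$. If $u\in V_t$ is not heavy and has at most $j$ heavy neighbours in $V_t$, then
\[
\P(u\notin V_{t+2L+1})\ge2^{-6j/L-L-3}.
\]
\end{lemma}

We will also need some typical properties of the random graph. The first three serve to reduce the number of unsettled vertices to $O(p^{-1}\log^2n)$, a reduction which also appears in~\cite{GZ}. The last says that few vertices have many neighbours in a small set. A union bound of this kind, combined with a partition of the vertices by degree, was used by Chellig, Durbac and Fountoulakis~\cite{CDF} to shrink the minority in best response dynamics on $G(n,p)$.

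\begin{lemma}\label{lem:typical}
Let $0<p\le1$, $L=\lceil(\log n)^{1/3}\rceil$ and $j=\lceil6L^{-1}\log_2n\rceil$. A.a.s.\ $G(n,p)$ has the following properties.
\begin{enumerate}[i.]
\item Every independent set has at most $4p^{-1}\log n$ vertices.
\item Every non-empty set $U$ induces a subgraph of average degree at most $8p|U|+6\log n$.
\item Let $I$ be independent and let $W=V\setminus N[I]$ have more than $20p^{-1}\log^2n$ vertices. If $A\subseteq W\subseteq N[A]$, then $|A|>1/(2p)$.
\item If $|Q|\le p^{-1}2^{-L/2}$, then at most $|Q|$ vertices outside $Q$ have $j$ or more neighbours in $Q$.
\end{enumerate}
\end{lemma}

We first deduce the upper bounds from these two lemmas. We use the following observation. Suppose that, from some time on, at least half of the vertices of $V_t$ always satisfy the hypothesis of Lemma~\ref{lem:settle}. With $\gamma=2^{-6j/L-L-3}$, the expectation of $|V_t|$ then shrinks by a factor $1-\gamma/2$ every $2L+1$ rounds. By Markov's inequality,
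\begin{equation}\label{eq:finish}
\text{the process stabilises within a further }(2L+1)\lceil6\gamma^{-1}\log n\rceil\text{ rounds}
\end{equation}
with probability at least $1-n^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:deg}(1)]
At least half of the vertices of $V_t$ have at most $4k$ neighbours in $V_t$. Take $j=4k$ and $L=\lceil\sqrt k\rceil+3$, so that $2^L\ge4k$. Then $\gamma=2^{-O(\sqrt k)}$, and~\eqref{eq:finish} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume that $G$ has the properties in Lemma~\ref{lem:typical}. By ii., at least half of the vertices of $A_t$ have at most $16p|A_t|+12\log n$ active neighbours. So Corollary~\ref{cor:run} shows that, for $\rho=\lceil\log_2 56n\rceil$,
\begin{equation}\label{eq:gain}
\E\big(|I_{t+\rho}|-|I_t|\ \big|\ \text{the process up to time }t\big)\ge\frac{|A_t|}{16(16p|A_t|+12\log n)}.
\end{equation}
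The right-hand side increases with $|A_t|$, and it is $\Omega(1/\log n)$ as long as $V_t\ne\varnothing$. By i., the total growth of $I_t$ is at most $4p^{-1}\log n$. Hence the expected number of blocks of $\rho$ rounds before stabilisation is $O(p^{-1}\log^2n)$, uniformly in the initial state. Applying Markov's inequality to $O(\log n)$ consecutive periods, we get $T(G,\sigma)=O(p^{-1}\log^4n)$ with probability at least $1-n^{-2}$.

While $|V_t|>20p^{-1}\log^2n$, property iii.\ gives $|A_t|>1/(2p)$. The right-hand side of~\eqref{eq:gain} is then $\Omega(1/(p\log n))$. So the same argument shows that, with probability at least $1-n^{-2}$, we have $|V_t|\le20p^{-1}\log^2n$ after $O(\log^4n)$ rounds.

From then on, ii.\ shows that $G[V_t]$ has average degree at most $166\log^2n$. Take $L$ and $j$ as in Lemma~\ref{lem:typical}, and let $Q$ be the set of heavy vertices in $V_t$. For large $n$,
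\[
|Q|\le166\cdot2^{-L}|V_t|\log^2n\le\min\{|V_t|/4,\ p^{-1}2^{-L/2}\}.
\]
By iv., at least half of the vertices of $V_t$ lie outside $Q$ and have fewer than $j$ neighbours in $Q$. As $j/L=O(L)$, we have $\gamma=2^{-O(L)}$, and~\eqref{eq:finish} completes the proof.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:settle}]
Let $\theta$ be the first time $s\ge t$ at which either $u\notin V_s$, or some vertex of $N[u]$ is active and has at most $2^L$ active neighbours. By Corollary~\ref{cor:run} applied at time $\theta$, it suffices to show that $\P(\theta\le t+L)\ge2^{-6j/L}$.

If $t\le s<\theta$, then $u\in V_s\setminus A_s$ and every active neighbour of $u$ is heavy. Let $X_s=|N(u)\cap A_s|$ for $s<\theta$, and let $X_s=0$ for $s\ge\theta$. If $s<\theta$ and all active neighbours of $u$ receive white coins, then $u$ is free at time $s+1$, and so $\theta= s+1$. By Jensen's inequality,
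\begin{equation}\label{eq:jensen}
\P(\theta\le s+1)\ge\E\,2^{-X_s}\ge2^{-\E X_s}.
\end{equation}

Fix a heavy neighbour $v$ of $u$. Among the times $s$ with $t\le s<\min\{t+L,\theta\}$, let $F$ count those at which $v$ is free, and let $B$ count those at which $v$ is black and active. If $v$ is free at such a time $s$, then it has more than $2^L$ active neighbours. With conditional probability at least $1-(1-2^{-L})^{2^L}\ge1/2$ one of these has a run of length at least $L$. In that case $v$ is not free at any time in $(s,s+L]$. Hence $\P(F\ge m+1)\le2^{-m}$ for all $m\geq 0$, and $\E F\le2$.

If $v$ is black and active at a time $s>t$, then it was active at time $s-1$ and $\phi_s(v)$ is black. So $\E B\le1+\E(F+B)/2$, which gives $\E(F+B)\le6$. Summing over $v$, we obtain $\sum_{s=t}^{t+L-1}\E X_s\le6j$. Thus $\E X_s\le6j/L$ for some $s<t+L$, and~\eqref{eq:jensen} finishes the proof.
\end{proof}

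\begin{proof}[Proof of Lemma~\ref{lem:typical}]
The expected number of independent sets of size $s=\lceil3p^{-1}\log n\rceil+1$ is at most $(ne^{-p(s-1)/2})^s=o(1)$. This gives i. By~\eqref{eq:chernoff}, a given set of size $s$ spans at least $s(4ps+3\log n)$ edges with probability at most $n^{-3s}$. The union bound gives ii.

For iii., fix disjoint sets $I$ and $A$ with $|I|\le4p^{-1}\log n$ and $|A|\le1/(2p)$. There are at most $\exp(5p^{-1}\log^2n)$ choices. Expose the pairs which meet $I$; these determine $W$. Each vertex of $W\setminus A$ then has a neighbour in $A$ with probability at most $1/2$, independently of the others. So if $|W|>20p^{-1}\log^2n$, then $W\subseteq N[A]$ with probability at most $2^{-19p^{-1}\log^2n}$. The union bound and i.\ give iii.

For iv., a vertex outside $Q$ has at least $j$ neighbours in $Q$ with probability at most $(p|Q|)^j\le n^{-3}$, independently of the others. So iv.\ fails with probability at most $\sum_{s\ge1}n^{2s}n^{-3s}=o(1)$.
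\end{proof}

\section{A sparse graph on which the process is slow}\label{sec:slow}

Throughout this section $g$ is a sufficiently large absolute constant, divisible by $200$, and $D$ is an integer which is sufficiently large in terms of $g$.

\begin{theorem}\label{thm:slow}
There is a $2^{2g+3}D^2$-degenerate graph $H$ with at most $2^{4gD}$ vertices, and a state $\sigma$, such that $\P(T(H,\sigma)\ge2^D)\ge1-2^{-D}$.
\end{theorem}

Taking $D=\lfloor2^{-g-2}\sqrt k\rfloor$ gives Theorem~\ref{thm:deg}(2).

Let us first describe the roles of the vertices of $H$. A \emph{fuse} is a vertex which becomes free at most once, together with many private neighbours, its \emph{anchors}. By Lemma~\ref{lem:run}, it is then black for a geometric time and white for ever after. Fuses are arranged in $2^D$ generations, which are set off one after another, about $g$ rounds apart. Each generation is held white by fuses from the preceding $D$ or so generations. To keep the graph sparse, it is held white before that by only $O(D^2)$ \emph{hubs}. A hub becomes free once every $2D$ generations. Many fuses, its \emph{guards}, become free at the same moment and prevent it from settling.

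\subsection{The construction}
Set
\[
\Gamma=2^D,\qquad r=2^{2D},\qquad M=2^{2g}D,\qquad S=10D,\qquad h_l=\min\{2^{(l+1)g/2},M\}\quad(l\ge1).
\]
Let $D_i=i$ for $i<2D$, and let $D_i=D$ for $i\ge2D$.

\subsubsection*{Units and links}
For $0\le i\le\Gamma$, \emph{generation} $i$ consists of $r$ objects called \emph{units}. For each unit $U$ of generation $i\ge1$ and each $1\le l\le D_i$, there are $h_l$ \emph{links} with \emph{target} $U$. The \emph{source} of each of them is a uniformly random unit of generation $i-l$. All these choices are independent.

\subsubsection*{Hubs}
For $i<2D$ let $Y_i=\varnothing$. For $2D\le i\le\Gamma$, the set $Y_i$ contains $M$ hubs of \emph{type} $a$ for each integer $0\le a<\min\{2D,i-D\}$. A hub of type $a$ in $Y_i$ has one \emph{driver}, which is a unit, in each generation $j$ with $0\le j<i-D$ and $j\equiv a\pmod{2D}$. There are at most $2DM\Gamma\le r$ hubs. So we may fix the drivers, before the sources are chosen, in such a way that no unit drives two hubs.

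\subsubsection*{Vertices}
The vertices of $H$ are the hubs and the following vertices, which \emph{belong} to a unit $U$.
\begin{itemize}
\item There is one fuse for each link with source $U$.
\item If $U$ is a driver of a hub $v$, but not its last one, there are $2^{1.5gD}$ further fuses. These are guards of $v$.
\item Each of these fuses \emph{owns} $2^{2gD}$ anchors. If $U$ is the last driver of a hub $v$, there are also $2^{2gD}$ anchors owned by $v$.
\end{itemize}

\subsubsection*{Edges}
The \emph{controllers} of a unit $U$ of generation $i$ are the hubs of $Y_i$ and the fuses of the links with target $U$. The \emph{attendants} of a hub are its guards and the fuses of the links whose target is one of its drivers. We join
\begin{itemize}
\item each anchor to its owner;
\item each vertex belonging to a unit to all controllers of that unit;
\item each hub to all its attendants.
\end{itemize}

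There are at most $2^{4D}$ links and hubs in total, and at most $2^{3D+1.5gD}$ guards. Hence $H$ has at most $2^{4gD}$ vertices. Order them with the hubs first and then generation by generation, putting fuses before anchors within a generation. No two hubs are adjacent. The earlier neighbours of any other vertex are the at most $4DM$ controllers of its unit and at most one more vertex, namely its owner or the hub it attends. So $H$ is $2^{2g+3}D^2$-degenerate.

\subsubsection*{The initial state}
We start the process at time $1$. The vertices which belong to generation $0$, and the hubs which have a driver in generation $0$, receive the colours of their coins $\phi_1$. All other vertices are white. It is convenient to view this as a step from time $0$, at which every vertex is white but only the vertices just listed count as free. Lemma~\ref{lem:run} and its proof apply to this step too.

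\subsection{The timetable}
We now describe how the process is meant to behave. We will define integers $0=t_0<t_1<\dots<t_\Gamma$ and, for each unit $U$, a time $\tau(U)$ at which $U$ is \emph{lit}. A fuse $c$ belonging to $U$ is \emph{on} at time $t$ if
\[
\tau(U)<t\le\tau(U)+R(c,\tau(U)).
\]
A link is on when its fuse is on. A hub $v$ is on at time $t$ if $\tau(U)<t\le\tau(U)+R(v,\tau(U))$ for one of its drivers $U$.

The units of generation $0$ are lit at time $0$. For a unit $U$ of generation $i\ge1$, we set
\begin{equation}\label{eq:tau}
\tau(U)=\min\{t>t_{i-D_i}:\text{ no link with target $U$ is on at time }t\}.
\end{equation}
The time $t_i$ will be chosen as a function of the earlier generations. These definitions involve only the sources and the coins, and not the process itself.

\begin{lemma}\label{lem:timetable}
The times $t_i$ can be chosen so that, with probability at least $1-2^{-D}$, all of the following hold.
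\begin{enumerate}[{\rm(E1)}]
\item For $1\le i\le\Gamma$ we have $0.99g\le t_i-t_{i-1}\le1.01g$, and every unit $U$ of generation $i$ has $|\tau(U)-t_i|\le S$.
\item For $2D\le i\le\Gamma$ and $1\le t\le t_{i-D}$, some hub of $Y_i$ is on at time $t$.
\item For $0\le t\le2g\Gamma$, we have $R(w,t)<S$ if $w$ is a hub or the fuse of a link, and $R(w,t)<1.6gD$ if $w$ is a guard.
\item For $0\le t\le2g\Gamma$, every set of guards belonging to one unit contains a guard $w$ with $R(w,t)\ge1.4gD$, and every owner has an anchor $y$ with $R(y,t)\ge1.6gD$.
\end{enumerate}
\end{lemma}

In (E4), a set of guards means all $2^{1.5gD}$ guards of a driver. We postpone the proof of the lemma to the end of this section.

\subsection{The process follows the timetable: proof of Theorem~\ref{thm:slow}}
In this subsection we assume (E1)--(E4). Note that $S\le gD/100$ and that every unit is lit by time $2g\Gamma$. The first two claims concern the timetable alone.

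\begin{claim}\label{clm:unit}
If $1\le t<\tau(U)$, then some controller of $U$ is on at time $t$. No controller of $U$ is on at time $\tau(U)$.
\end{claim}

\begin{proof}
Let $U$ be in generation $i$. For $t>t_{i-D_i}$ the first statement follows from~\eqref{eq:tau}. Otherwise $i\ge2D$, and it follows from (E2). No link with target $U$ is on at time $\tau(U)$, by~\eqref{eq:tau}. No hub of $Y_i$ is on after time $t_{i-D-1}+2S$, which is less than $t_i-S\le\tau(U)$.
\end{proof}

\begin{claim}\label{clm:hub}
Let $v$ be a hub with drivers $U_1,\dots,U_m$, in order of generation, and let $\tau_k=\tau(U_k)$. Then $\tau_1<\dots<\tau_m$ and the following hold.
\begin{enumerate}[i.]
\item At each time $\tau_k$, neither $v$ nor any of its attendants is on.
\item If a link has target $U_k$ and its source is lit at a time $t<\tau_k$, then $v$ is not on at time $t$.
\item Let $1\le t<\tau_m$ and $t\notin\{\tau_1,\dots,\tau_m\}$. Then at time $t$ either a guard of $v$ is on, or a link is on whose target is some $U_k$ with $t<\tau_k$.
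\end{enumerate}
\end{claim}

\begin{proof}
Let $U_k$ be in generation $j_k$. Put $z_k=t_{j_k}$ and, for $k<m$, put $z_k'=t_{j_k+D}$. By (E1), we have $|\tau_k-z_k|\le S$, and both $z_k'-z_k$ and $z_{k+1}-z_k'$ lie in $[0.99gD,1.01gD]$. Together with (E3), this gives the following facts.
\begin{itemize}
\item The hub $v$ is on only within the intervals $(\tau_k,\tau_k+S)$.
\item The guards belonging to $U_k$ are on only within $(\tau_k,\tau_k+1.6gD)$, and $\tau_k+1.6gD<\tau_{k+1}$.
\item No link with target $U_k$ is on at time $\tau_k$, or after time $z_k+2S$. For $k<m$ we have $z_k+2S<\tau_{k+1}$.
\item The links with target $U_{k+1}$ have sources in generations at least $j_k+D$. These are lit no earlier than $z_k'-S$, which exceeds $\tau_k+S$.
\end{itemize}
Parts i.\ and ii.\ follow.

For iii., note that $j_1<2D$. So by~\eqref{eq:tau}, at every time in $(0,\tau_1)$ some link with target $U_1$ is on. Now let $\tau_k<t<\tau_{k+1}$. If $t\le\tau_k+1.4gD$, then a guard is on, by (E4). Otherwise $t>z_k'=t_{j_{k+1}-D}$, and a link with target $U_{k+1}$ is on, by~\eqref{eq:tau}.
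\end{proof}

\begin{claim}\label{clm:follow}
At every time $t\ge0$ the following hold.
\begin{enumerate}[{\rm(a)}]
\item If $t\le\tau(U)$, then all vertices belonging to $U$ are white.
\item Every black fuse is on. Conversely, a guard which is on is black, and so is the fuse of a link which is on, provided that its target $U$ has $t\le\tau(U)$.
\item A hub is black if and only if it is on.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $t$. At time $0$ every vertex is white and nothing is on. Assume that the claim holds up to time $t$, and consider time $t+1$.

For (a), let $t+1\le\tau(U)$. If $t=0$, the statement holds by the choice of the initial state. Otherwise some controller of $U$ is black at time $t$, by Claim~\ref{clm:unit}, (b) and (c). So the vertices of $U$ are white and inactive at time $t$, and they stay white.

Before turning to (b) and (c), we make an observation. Suppose that $\tau(U)\le t$. At time $\tau(U)$ the vertices of $U$ are white by (a). Its controllers are white by Claim~\ref{clm:unit}, and the hub that it drives, if any, is white by Claim~\ref{clm:hub}~i. So all anchors of $U$ are free at that time. By (E4), the owner $w$ of any of them has an anchor with a run of length at least $1.6gD$. By (E3), all neighbours of this anchor have shorter runs. Hence, by Lemma~\ref{lem:run},
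\begin{equation}\label{eq:owner}
\text{$w$ is black at time $t+1$}\iff\text{$w$ is free at time $\tau(U)$ and }t+1\le\tau(U)+R(w,\tau(U)).
\end{equation}

For (b), let $c$ be a fuse belonging to $U$. If $\tau(U)\ge t+1$, then $c$ is white and not on. Otherwise~\eqref{eq:owner} shows that $c$ is black only if it is on. For the converse, we must check that $c$ is free at time $\tau(U)$. At that time its anchors and the controllers of $U$ are white. If $c$ is a guard, its only other neighbour is the hub driven by $U$, which is white. Suppose that $c$ is the fuse of a link with target $U'$, where $\tau(U)<t+1\le\tau(U')$. Its other neighbours are the vertices of $U'$, which are white by (a), and possibly the hub driven by $U'$, which is white by Claim~\ref{clm:hub}~ii. This proves (b).

For (c), let $v\in Y_i$ and use the notation of Claim~\ref{clm:hub}. We first note that $v$ is free at every time $\tau_k\le t$. Indeed, $v$ and its attendants are white by Claim~\ref{clm:hub}~i. Its remaining neighbours are its anchors, which belong to $U_m$, and the vertices of generation $i$. These are white by (a), since $\tau_m\le t_{i-D-1}+S<t_i-S$.

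If $t\ge\tau_m$, then (c) follows from~\eqref{eq:owner}. If $t=\tau_k$ with $k<m$, then $v$ takes the colour $\phi_{t+1}(v)$, in agreement with the timetable. If $t=0<\tau_1$, then $v$ is white and not on at time $1$. In every other case $v$ has a black neighbour at time $t$, by Claim~\ref{clm:hub}~iii.\ and (b). So $v$ stays white if it is white, and it takes the colour $\phi_{t+1}(v)$ if it is black. This again agrees with the timetable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $U$ be a unit of generation $\Gamma$. On the event (E1)--(E4) we have $\tau(U)\ge t_\Gamma-S$, which exceeds both $\Gamma+1$ and $t_{\Gamma-D}+1$. By~\eqref{eq:tau} and Claim~\ref{clm:follow}, the fuse of some link with target $U$ is black at time $\tau(U)-1$ and white at time $\tau(U)$. So the process, started at time $1$, needs at least $\Gamma=2^D$ rounds to stabilise.

This has probability at least $1-2^{-D}$ over the sources, the state at time $1$ and the later coins. Hence the same bound holds for some fixed choice of the sources and of the state at time $1$.
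\end{proof}

\subsection{The distribution of the lighting times: proof of Lemma~\ref{lem:timetable}}
The lighting times must stay concentrated for exponentially many generations. We will show that their distribution retains a geometric upper tail, with constants which do not deteriorate from one generation to the next.

Let $\delta=2^{-D/2}$. For a probability measure $\nu$ on $\mathbb Z$, put
\[
\bar\nu(t)=\nu([t,\infty)),\qquad q_\nu(t)=\sum_{s<t}\nu(s)2^{s-t}.
\]
If the source of a link is lit at a time with law $\nu$, then the link is on at time $t$ with probability $q_\nu(t)$. We say that $\nu$ is \emph{regular at $t$} if, for integers $x$,
\begin{align}
q_\nu(t+x)&\ge2^{-x-5}&&\text{for }1\le x\le2g,\tag{R1}\\
\bar\nu(t+x)&\le2^{-x}+\delta&&\text{for }x\ge1,\tag{R2}\\
\bar\nu(t+x)&\le q_\nu(t+x)/100&&\text{for }g/2\le x\le2g.\tag{R3}
\end{align}
The point mass at $0$ is regular at $0$. Note also that (R2) implies, for $x\ge1$,
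\begin{equation}\label{eq:qupper}
q_\nu(t+x)\le2^{-x}+\sum_{y=1}^{x-1}(2^{-y}+\delta)2^{y-x}\le x2^{-x}+\delta.
\end{equation}

\begin{claim}\label{clm:regular}
If $0.9\cdot2^{-x}-\delta\le\nu((s+x,\infty))\le10\cdot2^{-x}+\delta$ for all integers $x\ge0$, then $\nu$ is regular at $s+5$.
\end{claim}

\begin{proof}
Property (R2) holds because $10\cdot2^{-4}<1$. For $0\le y\le2g$ we have
\[
\nu((s+y,s+y+5])\ge(0.9-10/32)2^{-y}-2\delta\ge2^{-y-1}.
\]
If $y<x$, this interval contributes at least $2^{-x-5}$ to $q_\nu(s+5+x)$. Summing over the multiples $y$ of $5$, we get $q_\nu(s+5+x)\ge\lceil x/5\rceil2^{-x-5}$ for $1\le x\le2g$. This gives (R1). For $g/2\le x\le2g$, the ratio $\bar\nu/q_\nu$ at $s+5+x$ is therefore at most $640/g$, which gives (R3).
\end{proof}

Let $\mu_i$ be the empirical law of the lighting times in generation $i$. Let $\mathcal F_i$ be generated by the sources of the links with targets in generations at most $i$, and by the coins of their fuses. Given $\mathcal F_{i-1}$, the links with targets in generation $i$ are independent. So the lighting times in generation $i$ are conditionally independent, with a common law $\nu_i$.

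\begin{claim}\label{clm:step}
Let $i\ge1$. Suppose that $\mu_j$ is regular at $t_j$ for all $j<i$, and that consecutive terms of $t_0,\dots,t_{i-1}$ differ by between $0.99g$ and $1.01g$. Then there is an $\mathcal F_{i-1}$-measurable integer $s$ such that $t_i:=s+5$ satisfies $0.99g\le t_i-t_{i-1}\le1.01g$,
\begin{equation}\label{eq:tails}
0.9\cdot2^{-x}\le\nu_i((s+x,\infty))\le10\cdot2^{-x}\qquad\text{for all integers }x\ge0,
\end{equation}
and $\nu_i((-\infty,t_i-S))\le2^{-10D}$.
\end{claim}

\begin{proof}
We condition on $\mathcal F_{i-1}$, fix a unit $U$ of generation $i$, and consider only the links with target $U$. Write $q_j$ for $q_{\mu_j}$. The expected number of links from generation $i-1$ which are on at time $t$ is $\lambda(t)=2^gq_{i-1}(t)$. Since $q_j(t+1)=(q_j(t)+\mu_j(t))/2$, property (R3) gives
\begin{equation}\label{eq:ratio}
\tfrac12\lambda(t)\le\lambda(t+1)\le\tfrac23\lambda(t)\qquad\text{for }g/2\le t-t_{i-1}\le2g.
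\end{equation}
Let $s+1$ be the first time after $t_{i-1}$ at which $\lambda<4$. By (R1) and~\eqref{eq:qupper}, we have $g-7\le s-t_{i-1}\le1.005g$. This gives the bounds on $t_i-t_{i-1}$. Moreover, $4\le\lambda(s)<8$.

\smallskip
\noindent\emph{The upper bound in~\eqref{eq:tails}.}
Let $\Lambda$ be the expected number of links which are on at time $s$. Let $\Lambda'$ be the expected number of links whose source is lit at time $s$ or later. Generation $i-1$ contributes less than $8$ to $\Lambda$ and, by (R3), at most $0.08$ to $\Lambda'$. For $l\ge2$ we have $x:=s-t_{i-l}\ge0.99gl$ and $h_l\le2^{0.75gl}$. By (R2) and~\eqref{eq:qupper}, generation $i-l$ contributes at most
\[
h_l\big((x+1)2^{-x}+2\delta\big)\le2^{-0.15gl}+2M\delta
\]
to $\Lambda+\Lambda'$. The sum of this over $2\le l<2D$ is at most $0.01$. Hence $\Lambda\le8.01$ and $\Lambda'\le0.09$.

Let $f(x)$ be the probability that at each of the times $s,\dots,s+x$ some link is on. On this event, consider a link $e$ which is on at time $s+x$. The expected number of such links whose source is lit before time $s$ is $\Lambda2^{-x}$. Suppose instead that the source of $e$ is lit at time $s+y$, where $0\le y<x$. Then the other links must cover the times $s,\dots,s+y$. This event is independent of $e$ and has probability at most $f(y)$. So, if $b_y$ is the expected number of links whose source is lit at time $s+y$, then
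\[
2^xf(x)\le\Lambda+\sum_{y<x}b_y\,2^yf(y).
\]
By induction on $x$, we get $2^xf(x)\le\Lambda\prod_{y<x}(1+b_y)\le\Lambda e^{\Lambda'}\le10$. Since $\P(\tau(U)>s+x)\le f(x)$, the upper bound follows.

\smallskip
\noindent\emph{The lower bound in~\eqref{eq:tails}.}
If the expected number of links which are on at time $t$ is $z$, then none is on with probability at most $e^{-z}$. We bound $z$ from below for every $t\in(t_{i-D_i},s]$. If $t_{i-l}<t\le t_{i-l+1}$ with $l\ge2$, then (R1) gives
\begin{equation}\label{eq:cover}
z\ge h_l2^{-1.1g}\ge\min\{2^{gl/5},10D\}.
\end{equation}
If $0<t-t_{i-1}\le g/2$, then (R1) gives $z\ge2^{g/2-5}$. For the remaining $t$, inequality~\eqref{eq:ratio} gives $z\ge4(3/2)^{s-t}$. Therefore,
\[
\P(\tau(U)\le s)\le2g\sum_{l\ge2}e^{-2^{gl/5}}+4gDe^{-10D}+ge^{-2^{g/2-5}}+\sum_{y\ge0}e^{-4(3/2)^y}\le0.1.
\]
On the event $\tau(U)>s$, some link is on at time $s$. Given the sources and the times up to $s$ at which each link is on, the first such link stays on for $x$ more rounds with probability $2^{-x}$. This proves the lower bound.

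\smallskip
\noindent\emph{Early lighting.}
If $t_{i-l}<t\le t_{i-l+1}$ and $t<t_i-S$, then $l\ge S/(1.01g)$. So the minimum in~\eqref{eq:cover} equals $10D$. Hence $\P(\tau(U)<t_i-S)\le4gDe^{-10D}\le2^{-10D}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:timetable}]
We define $t_i$ by Claim~\ref{clm:step} as long as its hypothesis holds, and we set $t_i=t_{i-1}+g$ otherwise. Suppose that the hypothesis holds for $i$. By Claim~\ref{clm:regular}, $\nu_i$ is regular at $t_i$. By~\eqref{eq:dkw} and Claim~\ref{clm:regular}, so is $\mu_i$, except with conditional probability at most $2\exp(-2^{D+1})$. Furthermore, each unit $U$ of generation $i$ has $|\tau(U)-t_i|>S$ with conditional probability at most $2\cdot2^{-10D}$. There are $\Gamma r=2^{3D}$ units outside generation $0$. So, with probability $1-o(2^{-D})$, the hypothesis holds for all $i$ and (E1) holds.

For (E2), fix $i\ge2D$ and $0\le j<i-D$. The $M$ hubs of $Y_i$ whose type is congruent to $j$ modulo $2D$ have distinct drivers in generation $j$. Their coins are independent of all lighting times. Condition on $\mathcal F_{j-1}$ and suppose that $\nu_j$ is regular at $t_j$. (For $j=0$ there is no conditioning, and $\nu_0$ is the point mass at $0$.) Let $t_j<t\le t_j+1.01g$. Each of these hubs is on at time $t$, on account of its driver in generation $j$, with probability $q_{\nu_j}(t)\ge2^{-1.1g}$. These events are independent, so none of them occurs with probability at most $e^{-10D}$. The union bound over $i$, $j$ and $t$ gives a failure probability of at most $2g\Gamma^2e^{-10D}=o(2^{-D})$.

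Finally, (E3) fails with probability at most
\[
(2g\Gamma+1)\big(2^{4D}\cdot2^{-S}+2^{3D+1.5gD}\cdot2^{-1.6gD}\big)=o(2^{-D}).
\]
Each requirement in (E4) fails with probability at most $\exp(-2^{0.1gD})$, and there are at most $(2g\Gamma+1)2^{4gD}$ of them. This completes the proof.
\end{proof}

\section{Isolating a subgraph of $G(n,p)$: proof of Theorem~\ref{thm:lower}}\label{sec:embed}

We now show that the initial state can cut off a copy of a given sparse graph from the rest of $G(n,p)$.

\begin{lemma}\label{lem:embed}
Let $p\le(\log n)^{-9}$ and $k\geq 1$ satisfy $p^k\ge n^{-1/2}$. Let $H$ be a $k$-degenerate graph with at most $p^{-1/8}$ vertices. Then a.a.s.\ $G(n,p)$ contains a set $W$ which induces a copy of $H$, and an independent set $I$ disjoint from $N[W]$, such that every vertex of $N[W]\setminus W$ has a neighbour in $I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
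Let
\[
D=\left\lfloor c_1\min\left\{\log(1/p),\sqrt{\log n/\log(1/p)}\right\}\right\rfloor,\qquad k=2^{2g+3}D^2,
\]
where $c_1>0$ is small in terms of $g$. By our assumptions on $p$, we have $D\to\infty$. Also, $2^{4gD}\le p^{-1/8}$ and $k\log(1/p)\le\frac12\log n$. So Lemma~\ref{lem:embed} applies to the graph $H$ of Theorem~\ref{thm:slow}.

Give $W$ the state from that theorem, colour $I$ black, and colour all other vertices white. Then $I\subseteq I_0$, and so the vertices of $N[W]\setminus W$ are white for ever. Hence the process on $W$ is the two-state process on $H$. It needs at least $2^D$ rounds with probability at least $1-2^{-D}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $\omega=p^{-1/8}$, so that $2\log n\le\omega\le n^{1/16}$ for large $n$. Let $m\le\omega$ be the order of $H$.

Split the vertex set into $m$ groups of size at least $n/(2m)$. We embed the vertices of $H$ in a degeneracy order, taking the $i$th from the $i$th group. A candidate has the required adjacencies to the vertices already chosen with probability at least $p^k(1-p)^m\ge n^{-1/2}/2$. So the embedding fails with probability at most $m\exp(-n^{1/2}/(4m))=o(1)$. Let $W$ be its image. All pairs exposed so far meet $W$, and we now expose the remaining pairs which meet $W$.

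Put $Z_0=N[W]\setminus W$ and $U_0=V\setminus N[W]$. By~\eqref{eq:chernoff}, a.a.s.\ the maximum degree is at most $3np$. So we may assume that $|U_0|\ge n/2$ and $|Z_0|\le6\omega p|U_0|$.

We build $I$ in two stages. The first stage is greedy. Let $b$ be the largest integer with $|U_0|(1-p)^b\ge2\omega/p$. Then $|U_0|(1-p)^b\le4\omega/p$ and $b\le p^{-1}\log n\le\omega/(2p)$. For $s=1,\dots,b$, pick a vertex $x_s\in U_{s-1}$ and expose its pairs to $U_{s-1}\cup Z_{s-1}$. Set $U_s=U_{s-1}\setminus N[x_s]$ and $Z_s=Z_{s-1}\setminus N[x_s]$.

To analyse this, give each vertex outside $W$ a list of $b$ independent Bernoulli variables with mean $p$. If its pair to $x_s$ is exposed at step $s$, we use the $s$th of them to decide whether this pair is an edge. Call the vertex \emph{lucky} if all its variables vanish. By~\eqref{eq:chernoff}, a.a.s.\ $U_0$ contains at least $3\omega/(2p)$ lucky vertices. Such a vertex leaves $U_s$ only by being picked. So the procedure does not get stuck, and $|U_b|\ge\omega/p$. The set $Z_b$ consists of the lucky vertices of $Z_0$, whose expected number is at most $24\omega^2$. By Markov's inequality, a.a.s.\ $|Z_b|\le\omega^3$.

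No pair inside $U_b\cup Z_b$ has been exposed yet. In the second stage we expose the pairs between $Z_b$ and $U_b$. With probability at least $1-\omega^3e^{-\omega}$, every vertex of $Z_b$ has a neighbour in $U_b$. Choose one for each vertex of $Z_b$. The chosen vertices span an edge with probability at most $\omega^6p=o(1)$. If they do not, then together with $x_1,\dots,x_b$ they form the required set $I$.
\end{proof}

\section{Discussion}

We have shown that the two-state MIS process can need superpolylogarithmic time on $G(n,p)$, and that the worst case over all densities is $\exp(\Theta((\log n)^{1/3}))$. Thus the additional states in the process of~\cite{GZ} cannot simply be dropped. Our results also show that the dense range treated there cannot be enlarged to any $p$ with $\log\log n\ll\log(1/p)\le(\log n)^{1/3}$.

Our bounds do not match when $\log(1/p)\gg(\log n)^{1/3}$. In particular, they do not decide whether the process is fast for $p=n^{-\alpha}$ with fixed $0<\alpha<1/2$. Here Theorem~\ref{thm:upper} gives a subpolynomial bound. However, our construction contains complete bipartite graphs with two unbounded sides, and these are a.a.s.\ absent at such densities.

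Finally, our slow initial states depend on the graph, as the definition of self-stabilisation allows. It would be interesting to know whether the process is fast for every $p$ when the initial state is fixed before the graph is sampled, for instance when all vertices start white.

\end{document}
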